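\documentclass[12pt]{article}
\usepackage{amsmath,amssymb}
\usepackage[margin=2.7cm]{geometry}
\newcommand{\C}{\mathbb C}
\newcommand{\Q}{\mathbb Q}
\newcommand{\R}{\mathbb R}
\newcommand{\PP}{\mathbb P}
\newcommand{\HH}{\mathbb H}
\newcommand{\cO}{\mathcal O}
\newcommand{\cF}{\mathcal F}
\newcommand{\cR}{\mathcal R}
\newcommand{\cX}{\mathcal X}
\newcommand{\git}{/\!\!/}
\DeclareMathOperator{\Spec}{Spec}
\DeclareMathOperator{\Proj}{Proj}
\DeclareMathOperator{\Sym}{Sym}
\DeclareMathOperator{\Sing}{Sing}
\DeclareMathOperator{\Cl}{Cl}
\DeclareMathOperator{\Pic}{Pic}
\newcounter{para}[section]
\renewcommand{\thepara}{\thesection.\arabic{para}}
\newcommand{\para}[1]{\par\bigskip\noindent\refstepcounter{para}\label{#1}\textbf{(\thepara)}\quad}
\newcommand{\head}[1]{\par\medskip\noindent\textbf{#1:}\ }
\newcommand{\pr}[1]{(\ref{#1})}
\newcommand{\eop}{\hfill$\Box$\par\medskip}

\begin{document}
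\title{$\Q$-Gorenstein Singularities with Torus Action}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
Altmann proved that isolated toric $\Q$-Gorenstein singularities of dimension $n\geq4$ are rigid. We extend this to log terminal singularities with a good action of a torus of dimension at least three: all their first order deformations come from graded deformations of the Cox ring. In the toric case this ring is polynomial, and rigidity follows. For two-dimensional tori the statement fails in every dimension $n\geq 4$.

For non-isolated singularities whose singular points are fixed by three-dimensional subtori, the only obstructions to lifting to the Cox ring are Minkowski summands of polygons.

In complexity one we obtain all deformations, and we show that there are no smoothings for $n\geq6$. In complexity $c$, isolated $\Q$-factorial singularities are rigid for $n\geq2c+4$. These bounds are sharp.
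\end{abstract}

\tableofcontents

\section{Introduction}

\para{p11}
In \cite{Al1}, Altmann computed the space $T^1_Y$ of first order deformations for affine toric $\Q$-Gorenstein varieties $Y$ that are smooth in codimension two. He deduced that $Y$ is rigid as soon as it is simplicial in codimension three. In particular, this holds for isolated singularities of dimension at least four. A three-dimensional $Y$ can deform only if it is Gorenstein. It is then given by a lattice polygon $Q$, and $T^1_Y$ is the complexified space $\tilde T^1(Q)$ of Minkowski summands of $Q$.

We show that these results do not depend on a dense torus orbit. A three-dimensional torus is enough, however large the dimension of $Y$ is. The conclusion has to be rephrased, since quadric cones carry large tori and are not rigid. The statement that generalizes is that {\em $Y$ has no more first order deformations than its Cox ring}.

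\para{p12}
We work over $\C$. Let $Y=\Spec A$ be a normal affine variety of dimension $n$ with an effective action of a torus $T$. The {\em complexity} is $c=n-\dim T$. The action is {\em good} if some one-parameter subgroup grades $A$ positively, with degree zero part $\C$. The unique fixed point is then denoted by $0$.

Outside \S\ref{s2} we assume that {\em the action is good and $Y$ is log terminal}, so that $Y$ is $\Q$-Gorenstein and Cohen--Macaulay. For $c=0$ these are exactly the affine toric $\Q$-Gorenstein varieties with a fixed point. The Cox ring
\[
\cR=\bigoplus_{[D]\in\Cl Y}\Gamma(Y,\cO_Y(D))
\]
is a finitely generated normal domain (cf.\ \cite{ADHL}, \cite{Br}). We write $T^1(\cR)_0$ for the space of its $\Cl Y$-graded first order deformations. Smoothness in codimension two is replaced by the condition
\[
\mbox{\em the stabilizer of each singular point of $Y$ has dimension at least three.}\tag{$*$}
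\]
For toric $Y$ the two conditions are equivalent. In general, $(*)$ holds if $Y$ is smooth in codimension $c+2$.

\para{p13}
Our results are the following.
\begin{itemize}
\item[(1)] Assume $(*)$. Along each component $S$ of $\Sing Y$ of codimension three, $Y$ is generically a product with a toric threefold $Y_S$, and the sequence
\[
0\longrightarrow T^1(\cR)_0\longrightarrow T^1_Y\longrightarrow\bigoplus_S T^1_{Y_S}\otimes\C(S)
\]
is exact (Theorem \pr{p33}). For toric $Y$ the left term vanishes, and we recover Altmann's rigidity theorem.
\item[(2)] If $Y$ is an isolated singularity with $n\geq4$ and $\dim T\geq3$, then $T^1_Y=T^1(\cR)_0$. Neither inequality can be weakened (cf.\ \pr{p34}, \pr{p51}, \pr{p52}).
\item[(3)] If $c=1$ and $Y$ is smooth in codimension three, then $Y$ is unobstructed. All its infinitesimal deformations arise by perturbing the trinomial equations of $\cR$ (cf.\ \pr{p35}).
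\item[(4)] Let $Y$ be an isolated singularity with $n\geq2c+4$. If $Y$ is $\Q$-factorial, it is a quotient singularity and hence rigid. If a one-parameter subgroup fixes a divisor, or if $\cR$ is of arrangement type, then $Y$ is not smoothable. The last case includes every $Y$ with $c=1$ (Theorem \pr{p41}).
\end{itemize}

Two limitations should be stated. Like Altmann's formula, (1) and (2) are first order statements. We extend them to all orders only when $\cR$ is unobstructed. Moreover, we expect that $n\geq2c+4$ always excludes smoothings, but for $c\geq2$ we prove this only in the cases listed in (4).

\para{p14}
The toric theory has been developed much further since \cite{Al1}. See \cite{Al2} for the versal deformation in dimension three, \cite{To} for Fano varieties, and \cite{Fi}, \cite{FZ} for recent results.

The closest work to (1) and (2) is that of Christophersen and Kleppe \cite{CK}. They compare deformations of a ring and of its invariant subring under depth or local cohomology hypotheses, and they reprove Altmann's theorem from the Cox ring. We take this point of view from them. What is new here is that no hypothesis on $\cR$ or on its unstable locus is needed. De Fernex and Hacon \cite{dFH} showed that Cox rings deform flatly in one-parameter families of terminal $\Q$-factorial Fano varieties. Our singularities need not be terminal or $\Q$-factorial. In complexity one, Ilten and Vollmert \cite{IV} constructed homogeneous deformations, and Liendo and S\"u\ss\ \cite{LS} classified the factorial isolated singularities, which occur only for $n\leq5$.

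Several methods are borrowed. The weight argument of \pr{p21} and \pr{p22} is Teleman's \cite{Te}. The study of $T^1$ through $(n-1)$-forms on a resolution goes back to Namikawa and Steenbrink \cite{NS}. The induction over fixed loci in \pr{p43} is analogous to arguments for positively curved manifolds \cite{Wi}, and Step 4 of \pr{p45} adapts Deligne's lifting argument \cite{De}.

\section{Differential forms on an equivariant resolution}\label{s2}

\para{p21}
In this section $Y=\Spec A$ is any normal affine variety of dimension $n$ with an effective $T$-action, and $\pi:X\to Y$ is an equivariant projective resolution. Let $M$ be the character lattice. A function has degree $m\in M$ if $f(tx)=\chi^m(t)f(x)$. Its weight for a one-parameter subgroup $\lambda$ is $\langle\lambda,m\rangle$.

Let $C$ be an invariant open subset of a component of the fixed locus $X^\lambda$, and let
\[
S=\{x\in X\mid \lim_{t\to0}\lambda(t)x\in C\}
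\]
be its attracting set. By \cite{BB}, $S$ is smooth and locally closed, and $S\to C$ is a bundle of affine spaces. Let $N$ be the normal bundle of $S$ in $X$, restricted to $C$, and let $d$ be its rank. The $\lambda$-weights of $N$ are positive. Denote their sum by $w$.

\head{Lemma}
{\em Let $\cF$ be an equivariant vector bundle such that all $\lambda$-weights of $\cF|_C$ are at least $-w$. Let $\cF_{-w}\subseteq\cF|_C$ be the part of weight $-w$. Then, as $A^T$-modules,
\[
H^q_S(\cF)_m=\begin{cases}0&\mbox{if }\langle\lambda,m\rangle<0,\\
H^{q-d}(C,\cF_{-w}\otimes\det N)_m&\mbox{if }\langle\lambda,m\rangle=0.\end{cases}
\]
This applies to $\cF=\Omega^p_X$, and then $\cF_{-w}\otimes\det N=\Omega_C^{p-d}$.}

\head{Proof}
The only local cohomology sheaf is $\mathcal H^d_S(\cF)$. Filter it by pole order, push it down to $C$, and filter by the order of vanishing along $C$. The quotients are
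\[
\cF|_C\otimes\det N\otimes\Sym^iN\otimes\Sym^jN^*_{C|S}\qquad(i,j\geq0).
\]
The weights of $N^*_{C|S}$ are positive, too. Hence each weight occurs in finitely many quotients, no negative weight occurs, and the weight zero part is $\cF_{-w}\otimes\det N$. For the last assertion, note that $N^*$ is the negative part of $\Omega^1_X|_C$.\eop

\para{p22}
Given $m\in M$, we use the following Kempf--Ness stratification (cf.\ \cite{Te}). Embed $X$ equivariantly as a closed subset of some $\PP^a\times\C^b$ with diagonal action. For $x\in X$, let $P_x\subseteq M_\R$ be the convex hull of the degrees of the projective coordinates not vanishing at $x$, plus the cone spanned by the degrees of the affine coordinates not vanishing at $x$. Only finitely many polyhedra occur.

Fix a rational scalar product and an integer $\nu\gg0$, and let $\beta(x)$ be the point of $P_x$ nearest to $\nu m$. The locus $\beta(x)=\beta$ is the attracting set of
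\[
\{x\in X^\lambda\mid\beta\in P_x\},
\]
where $\lambda$ is a positive multiple of $\beta-\nu m$. We allow $\lambda=0$. The displayed set is a semistable locus in $X^\lambda$. Hence each of its components $C$ has a good quotient $C\git T$ which is projective over $Y\git T$. We call the attracting sets of these $C$ the {\em strata}. If they are ordered by increasing $|\beta-\nu m|$, then each initial union is open.

The square of the distance from $\nu m$ to $P_x$ is a non-negative, piecewise quadratic function of $\nu$, with derivative $-2\langle\beta(x)-\nu m,m\rangle$. It is eventually constant if $m$ lies in the recession cone of $P_x$. Otherwise its derivative is eventually positive. Thus $\langle\lambda,m\rangle\leq0$ for all strata, and equality holds exactly for the strata in $\pi^{-1}(Y_m)$, where
\[
Y_m=\{y\in Y\mid f(y)\neq0\mbox{ for some }f\in A_{km},\ k\geq1\}.
\]

\para{p23}
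The following vanishing is the source of the number three in $(*)$.

\head{Proposition}
{\em Let $Y$ have rational singularities. Let $W\subseteq Y$ be a closed subset of codimension at least four whose points have stabilizers of dimension at least three. Then
\[
H^2_{\pi^{-1}(W)}(X,\Omega^{n-1}_X)=0.
\]}

\head{Proof}
By the coniveau spectral sequence \cite[Ch.~IV]{Ha}, it suffices to show that $H^2_y\bigl((R\pi_*\Omega_X^{n-1})_y\bigr)=0$ for each scheme point $y\in W$. Let $k\geq4$ be the codimension of $y$. By Grothendieck duality and local duality, this amounts to
\[
(R^{k-2}\pi_*\Omega^1_X)_y=0.
\]
Only finitely many stabilizers occur on $Y$. So we may replace $T$ by a three-dimensional subtorus fixing the closure of $y$ pointwise. This closure embeds into $Y\git T$. Let $\bar y$ be the image of $y$; its closure has dimension $n-k$.

\medskip\noindent{\em Step 1: Fixed divisors.}
Let $\Delta=\sum\Delta_i$ be the sum of the prime divisors of $X$ that are pointwise fixed by some non-trivial one-parameter subgroup. The $\Delta_i$ are smooth. They cross normally, as one sees by linearizing the action of a stabilizer.

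We claim that $H^q(\Delta_i,\cO)=0$ for $q>0$. Choose $\lambda$ fixing $\Delta_i$ such that the attracting set of $\Delta_i$ is open. Then $A$ has no negative $\lambda$-weights, so the limit map $Y\to Y^\lambda$ is a morphism. The limit map $X\dashrightarrow\Delta_i$ lies over it, and $\Delta_i$ is proper over $Y^\lambda$. Hence there is a resolution $\hat X\to X$, an isomorphism near $\Delta_i$, which admits a retraction $\hat X\to\Delta_i$. Therefore $H^q(\Delta_i,\cO)$ injects into $H^q(\hat X,\cO)=0$.

Since $k-3>0$, the residue sequence shows that $H^{k-2}(X,\Omega_X^1)$ injects into $H^{k-2}(X,\cF)$, where $\cF=\Omega^1_X(\log\Delta)$. It is now enough to prove that the $A^T$-module $H^{k-2}_S(\cF)_m$ vanishes at $\bar y$, for each $m\in M$ and each stratum $S$ of \pr{p22}.

\medskip\noindent{\em Step 2: A dimension count.}
Let $C$, $\lambda$, $d$, $w$ belong to $S$. Let $e$ be the codimension of $C$ in $X$, and let $s$ be the dimension of the largest subtorus $T_C$ acting trivially on $C$. This subtorus acts faithfully on the normal spaces of $C$, so $s\leq e$. General orbits in $C$ have dimension $3-s$. Thus $\dim C\git T\leq n-3-(e-s)$, and the fiber of $C\git T$ over $\bar y$ has dimension at most $k-3-(e-s)$. For each equivariant coherent sheaf $\mathcal G$ on $C$ we conclude that
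\begin{equation}\label{dim}
H^j(C,\mathcal G)_m\ \mbox{ vanishes at $\bar y$ for }\ j>k-3-(e-s).
\end{equation}

\medskip\noindent{\em Step 3: The contribution of $S$.}
The $\lambda$-weights of $\cF|_C$ are those of $\Omega_X^1|_C$, except that the weight of the conormal line of each $\Delta_i\supseteq C$ is replaced by zero. Hence Lemma \pr{p21} applies, and we have to consider $H^{k-2-d}(C,\cF_{-w}\otimes\det N)_m$.

If $d\geq2$, then no single weight equals $-w$, so $\cF_{-w}=0$. If $d=0$, or if $d=1$ and $s<e$, we use (\ref{dim}). Finally, let $d=1$ and $s=e$. The characters of $T_C$ on the normal space of $C$ are then linearly independent. So some one-parameter subgroup of $T_C$ acts non-trivially only on the line $N$. Its fixed locus is a component of $\Delta$ containing $C$, with conormal line $N^*$. Again $\cF_{-w}=0$.\eop

\para{p24}
The next consequence of Teleman's argument is needed only in \pr{p45}. We write $\Omega^{\leq p}$ for the de Rham complex cut off after $\Omega^p$.

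\head{Lemma}
{\em Let the action be good, of complexity $c$, and let $\pi$ be an isomorphism outside $0$. Then $H^j_{\rm dR}(X)\to\HH^j(X,\Omega_X^{\leq p})$ is surjective for $j-p>c$.}

\head{Proof}
For $m\neq0$, the set $Y_m$ does not contain $0$. By \pr{p21} and \pr{p22} we have $H^q(X,\Omega^a)_m=H^q(Y_m,\Omega^a)_m$. This vanishes for $q>c$, since $\dim Y_m\git T\leq c$. Hence the target of our map lies in degree $m=0$.

Now take a general one-parameter subgroup grading $A$ positively. The components $C$ of its fixed locus in $X$ are projective, and their attracting sets stratify $X$. Lemma \pr{p21}, Hodge theory on the $C$, and the Bia\l ynicki-Birula formula for Betti numbers give
\[
\sum_{a+q=j}\dim H^q(X,\Omega^a)_0\ \leq\ \sum_C b_{j-2d(C)}(C)\ =\ b_j(X).
\]
As $H^*_{\rm dR}(X)$ lies in degree $0$, the degree $0$ part of the Hodge to de Rham spectral sequence degenerates. This proves the surjectivity.\eop

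\section{The $T^1$ of $\Q$-Gorenstein singularities with torus action}

\para{p31}
We return to the assumptions of \pr{p12} and suppose that $(*)$ holds. The fixed locus of a three-dimensional subtorus $T_0$ embeds into $Y\git T_0$, so $\Sing Y$ has codimension at least three. Let $U$ be the smooth locus, and let $\Theta$ denote tangent sheaves. Since $Y$ is Cohen--Macaulay, $H^1(U,\cO)=0$. Hence $Y$ and $U$ have the same infinitesimal deformations, and $T^1_Y=H^1(U,\Theta)$ (cf.\ \cite{Sch}).

Put $\bar Y=\Spec\cR$ and $H=\Spec\C[\Cl Y]$, so that $Y=\bar Y\git H$. The preimage $\bar U$ of $U$ is an $H$-torsor over $U$. In particular it is smooth, and its complement has codimension at least two \cite{ADHL}.

\head{Lemma}
{\em Taking invariants embeds $T^1(\cR)_0$ into $T^1_Y$. The image consists of the classes $\kappa$ that map to zero in $H^1(D,\cO_D(D))$ for every prime divisor $D\subset U$.}

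\head{Proof}
Since $\bar Y$ is normal, its deformations are determined by their restrictions to $\bar U$. A first order deformation of $\bar U$ comes from $\bar Y$ if and only if all regular functions extend to it. An equivariant deformation of $\bar U$ is a deformation $U_\varepsilon$ of $U$ together with an extension of the torsor. Such an extension exists if and only if all line bundles extend to $U_\varepsilon$, and it is unique because $H^1(U,\cO)=0$.

Thus $T^1(\cR)_0$ consists of those $U_\varepsilon$ to which all line bundles extend together with all their sections. Extensions of line bundles are unique, and $\Pic U$ is generated by prime divisors. So the condition says that each prime divisor $D$ extends flatly to $U_\varepsilon$. The obstruction to this is the image of $\kappa$ under $\Theta\to\cO_D(D)$.\eop

\para{p32}
Let $S$ be a component of $\Sing Y$ of codimension three.

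\head{Lemma}
{\em The generic point of $S$ has an open neighborhood of the form $Y_S\times S^\circ$. Here $S^\circ\subseteq S$ is open, smooth and affine, and $Y_S$ is an affine toric $\Q$-Gorenstein threefold with an isolated singularity.}

\head{Proof}
Let $T_0$ be a three-dimensional subtorus fixing $S$. The surjection $A^{T_0}\to\cO(S)$ is an isomorphism for dimension reasons. Put $K=\C(S)$. The $T_0$-invariant rational functions are algebraic over $K$. So they lie in the normal ring $A\otimes_{\cO(S)}K$, and hence in $K$. The homogeneous pieces of this ring therefore have dimension at most one over $K$. Thus it is the $K$-algebra of a normal affine semigroup of rank three. This description spreads out over an open subset of $S$.\eop

The stalk of $T^1_Y$ at the generic point of $S$ is $T^1_{Y_S}\otimes\C(S)$. By \cite[(2.9)]{Al1}, we have $T^1_{Y_S}=0$ unless $Y_S$ is Gorenstein. If $Y_S$ is Gorenstein and given by a lattice polygon $Q_S$ with $v$ vertices, then $T^1_{Y_S}=\tilde T^1(Q_S)$ has dimension $v-3$.

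\para{p33}
\textbf{Theorem:}
{\em Let $Y$ be an affine log terminal variety with a good torus action satisfying $(*)$. Then the sequence
\[
0\longrightarrow T^1(\cR)_0\longrightarrow T^1_Y\longrightarrow\bigoplus_S T^1_{Y_S}\otimes\C(S)
\]
is exact, where $S$ runs through the components of $\Sing Y$ of codimension three.}

\head{Proof}
Let $\kappa\in T^1(\cR)_0$. On the smooth locus of $Y_S\times S^\circ$, the toric prime divisors $D_i$ give an exact sequence
\[
0\longrightarrow\Theta(-\log\textstyle\sum D_i)\longrightarrow\Theta\longrightarrow\bigoplus\cO_{D_i}(D_i)\longrightarrow0.
\]
The first sheaf extends to a vector bundle on $Y_S\times S^\circ$, so its $H^1$ vanishes. By Lemma \pr{p31}, the restriction of $\kappa$ is zero.

Conversely, let $\kappa\in T^1_Y$ vanish at the generic points of all $S$. Its support $W\subseteq\Sing Y$ then has codimension at least four.

Let $Y'\to Y$ be the index one cover defined by a homogeneous generator of a multiple of $K_Y$. The variety $Y'$ has rational Gorenstein singularities, and $\omega_{Y'}$ has a generator $\Omega$. A torus isogenous to $T$ acts on $Y'$, with stabilizers of the same dimensions as on $Y$. Denote the preimages of $U$ and $W$ by $U'$ and $W'$. The map $U'\to U$ is finite \'etale, and $\kappa$ pulls back to a class $\kappa'\in H^1(U',\Theta)$. This class vanishes locally on $Y'\setminus W'$. By the Leray sequence of the inclusion of $U'$, it comes from $H^1(Y'\setminus W',\Theta_{Y'})$.

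Let $\pi:X\to Y'$ be the functorial resolution \cite{Ko}. It is projective and equivariant, it is an isomorphism over $U'$, and vector fields lift to it. Since $\pi^*\Omega$ is regular, contraction with it defines a map
\[
\Theta_{Y'}\longrightarrow\pi_*\Omega_X^{n-1},
\]
which is an isomorphism over $U'$. So $\kappa'$ extends to a class in $H^1(X\setminus\pi^{-1}(W'),\Omega_X^{n-1})$. By Proposition \pr{p23}, it extends further to a class $\tilde\kappa\in H^1(X,\Omega_X^{n-1})$.

Now let $D\subset U$ be a prime divisor, and let $D'\subset U'$ be its preimage, which is reduced. Let $\mu:\tilde D\to X$ be a resolution of the closure of $D'$. Over $U'$ we have the maps
\[
\Theta\cong\Omega_X^{n-1}\longrightarrow\mu_*\omega_{\tilde D}\longrightarrow\omega_{D'}\cong\cO_{D'}(D')
\]
given by pull back, trace and adjunction. Up to sign, their composition is the natural map to the normal bundle. Indeed, the target is torsion free on $D'$, and the claim is clear at smooth points of $D'$.

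The variety $\tilde D$ is proper and generically finite over its image in the affine variety $Y'$. Hence Grauert--Riemenschneider vanishing gives
\[
H^1(X,\mu_*\omega_{\tilde D})\subseteq H^1(\tilde D,\omega_{\tilde D})=0.
\]
Since $\kappa'$ is the restriction of $\tilde\kappa$, it maps to zero in $H^1(D',\cO_{D'}(D'))$. This group contains $H^1(D,\cO_D(D))$ as a direct summand, and Lemma \pr{p31} finishes the proof.\eop

\para{p34}
\textbf{Corollary:}
{\em Let $Y$ be an affine log terminal variety with a good torus action. Assume one of the following.
\begin{itemize}
\item[(i)] $Y$ satisfies $(*)$, and each $Y_S$ is simplicial or non-Gorenstein.
\item[(ii)] $c\geq1$, and $Y$ is smooth in codimension $c+2$.
\item[(iii)] $Y$ is an isolated singularity, $n\geq4$, and $\dim T\geq3$.
\end{itemize}
Then $T^1_Y=T^1(\cR)_0$. Suppose in addition that the graded deformations of $\cR$ are unobstructed, for instance that $\cR$ is a complete intersection. Then $Y$ is unobstructed, and each deformation of $Y$ over a local Artinian $\C$-algebra is the degree zero part of a graded deformation of $\cR$.}

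\head{Proof}
In case (ii), the orbits in $\Sing Y$ have dimension at most $n-c-3=\dim T-3$. So in cases (ii) and (iii), condition $(*)$ holds and there is no component $S$. In all three cases the right term of Theorem \pr{p33} vanishes. Finally, a map from an unobstructed deformation functor that is surjective on tangent spaces is smooth.\eop

\para{p35}
Take $k\geq c$ and linear forms $\ell_0,\dots,\ell_k$ on $\C^{c+1}$, any $c+1$ of which are independent. Consider variables $x_{ij}$ and $y_l$, and monomials $m_i=\prod_jx_{ij}^{a_{ij}}$ with $a_{ij}\geq1$ for $i=0,\dots,k$. Following \cite{HHW}, we say that $\cR$ is of {\em arrangement type} if
\[
\cR=\C[x_{ij},y_l]\,\big/\,\bigl(\textstyle\sum b_im_i\ \big|\ \sum b_i\ell_i=0\bigr),
\]
where the variables are homogeneous, the $m_i$ have a common degree $\delta\in\Cl Y$, and $T$ is induced by the diagonal transformations that multiply all $m_i$ by a common factor.

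Such a ring is a complete intersection given by $k-c$ equations. For $c=1$, the Cox ring of every log terminal $Y$ with a good action is of this type, with trinomial equations (cf.\ \cite{HW}, \cite{ABHW}).

Under any of the assumptions (i)--(iii), Corollary \pr{p34} now describes all infinitesimal deformations of $Y$. One adds arbitrary polynomials of degree $\delta$, with coefficients in the maximal ideal of the base, to the $k-c$ equations. Then one takes $H$-invariants.

\section{Rigidity and smoothings in dimension at least $2c+4$}

\para{p41}
\textbf{Theorem:}
{\em Let $Y$ be an affine log terminal variety with a good torus action of complexity $c$, and with $\Sing Y=\{0\}$. Assume $n\geq2c+4$.
\begin{itemize}
\item[(1)] If $Y$ is $\Q$-factorial, then it is a quotient singularity. In particular, it is rigid.
\item[(2)] If a non-trivial one-parameter subgroup fixes a divisor pointwise, then $Y$ is not smoothable.
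\item[(3)] If $\cR$ is of arrangement type, for instance if $c=1$, then $Y$ is not smoothable.
\end{itemize}}

The proof occupies this section. We put $r=\dim T$, so the assumption on $n$ reads $r\geq c+4$.

\para{p42}
Let $\lambda\neq0$ be primitive and without negative weights on $A$. Its fixed locus is the normal variety $F=\Spec A^\lambda$, and the limit map is a retraction $p:Y\to F$. The variety $U_F=F\setminus\{0\}$ is smooth, and $p^{-1}(U_F)\to U_F$ is a bundle of affine spaces.

\head{Lemma}
{\em If $F$ is a divisor, then there is an equivariant projective birational map $\pi:X\to Y$ such that $X$ has only quotient singularities, $\pi$ is an isomorphism over $U$, and $Z=\pi^{-1}(0)$ has codimension at least two.}

\head{Proof}
Take the weighted blow up for the $\lambda$-grading,
\[
X=\Proj\bigoplus_{i\geq0}A_{\geq i}=\bigl((Y\setminus F)\times\C\bigr)/\C^*.
\]
Here $t$ acts as $(\lambda(t),t^{-1})$, and $\pi(y,s)=\lambda(s)y$. The variety $Y\setminus F$ is smooth, and the stabilizers are finite. The map $\pi$ is an isomorphism over $Y\setminus F$. It is also an isomorphism over $p^{-1}(U_F)$, since this set is a line bundle on which $\lambda$ acts with weight one. Finally, $Z=(p^{-1}(0)\setminus\{0\})/\C^*$ has dimension at most $n-2$.\eop

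Every divisor fixed by a one-parameter subgroup arises as such an $F$. Indeed, after inverting the subgroup if necessary, the attracting set of the divisor is dense.

\para{p43}
\textbf{Proof of (1):}
We show the following by induction on $c$, without assuming log terminality. {\em If $Y$ is normal with a good action, smooth outside $0$, has finite class group, and satisfies $r\geq c+4$, then $Y$ has at most a quotient singularity.} Rigidity then follows from \cite{Sch}. Note that such a $Y$ equals $\C^n/G$, where $G$ acts freely outside the origin and a finite cover of $T$ acts linearly on $\C^n$. To see this, normalize $Y$ in the universal cover of $Y\setminus\{0\}$.

Let $\lambda$ be the primitive inner normal of a facet of the cone spanned by the degrees of $A$. Let $d$ be the codimension of $F$. A torus of dimension $r-1$ acts on $F$ with complexity $c-d+1$. In particular, $d\leq c+1$.

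If $d=1$, the small projective map of Lemma \pr{p42} is an isomorphism, because $Y$ is $\Q$-factorial. This settles the case $d=1$, and with it the case $c=0$.

Let $d\geq2$ and $V=p^{-1}(U_F)$. The group $\Pic U_F=\Pic V$ is a quotient of $\Cl Y$, hence finite. Since $r-1\geq(c-d+1)+4$, the induction hypothesis gives $F=\C^{n-d}/G$. All units on $V$ come from $U_F$ and are constant. As every divisor on $Y$ has a principal multiple, $Y\setminus V$ contains no divisor. Thus $A=\cO(V)$.

Pull $V$ back to a bundle $\tilde V$ over $E=\C^{n-d}\setminus\{0\}$. The direct image of $\cO_{\tilde V}$ is a $\lambda$-graded algebra $\bigoplus\mathcal B_i$ on $E$, which is locally a polynomial algebra in $d$ variables. For $i>0$, let $\mathcal N_i$ be the quotient of $\mathcal B_i$ by the products of elements of lower weight. The $\mathcal N_i$ are equivariant vector bundles of total rank $d\leq r-3$. We claim that they are trivial as vector bundles.

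Choose a coordinate subspace $\C^{r-1}\subseteq\C^{n-d}$ whose coordinates have independent degrees. Restrict $\mathcal N_i$ to $\C^{r-1}\setminus\{0\}$, decompose it under the kernel of the torus action, and twist the summands by characters. They then descend to toric vector bundles of rank less than $r-2$ on $\PP^{r-2}$. By the theorem of Kaneyama and Klyachko \cite{Kan}, \cite{Kl}, a toric vector bundle on $\PP^a$ of rank less than $a$ is a sum of line bundles. So the restriction of $\mathcal N_i$ is trivial.

We now add one coordinate at a time, by Horrocks' argument. Let $\mathcal N$ be an equivariant bundle on $\C^{a+1}\setminus\{0\}$, with $a\geq3$, whose restriction to a coordinate hyperplane $x=0$ is trivial. This restriction has no $H^1$. Hence $x$ acts surjectively on the finite length module $H^1(\mathcal N)$, which must therefore vanish. So a basis of sections lifts from the hyperplane. Its determinant does not vanish on the punctured hyperplane, and hence has no zero divisor through the origin. The graded module $H^0(\mathcal N)$ is thus free at the origin, and so it is free. This proves the claim.

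Since $H^1(E,\cO)=0$, bases of the $\mathcal N_i$ lift to sections of $\mathcal B_i$, by induction on $i$. Therefore $\tilde V\cong E\times\C^d$, and $A=\cO(\tilde V)^G$ is the ring of invariants of a finite group acting on a polynomial ring.\eop

\para{p44}
For (2) and (3) we use formal deformations. Let $(Y_i)$ be a compatible system of deformations of $Y$ over the rings $\C[t]/t^i$, and put $B=\varprojlim\cO(Y_i)$. This is an excellent normal domain of dimension $n+1$, and $t$ lies in its Jacobson radical.

If $Y$ is smoothable, there is such a system for which a power $t^a$ lies in the Jacobian ideal. By Nakayama's lemma this property depends only on $Y_{a+1}$. It implies that $B[1/t]$ is regular. We assume that such a system exists and derive a contradiction.

\para{p45}
\textbf{Proof of (2):}
Let $\pi:X\to Y$ and $Z$ be as in Lemma \pr{p42}.

\medskip\noindent{\em Step 1: The deformation lifts to $X$.}
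Let $X'$ be the normalization of $X$ in the index one cover of $Y$. The map $X'\to X$ is \'etale in codimension one. So $X'$ has quotient singularities and trivial canonical sheaf, and $\Theta_X$ is a direct summand of the direct image of $\Theta_{X'}\cong\Omega_{X'}^{[n-1]}$.

Let $\rho:\tilde X\to X'$ be an equivariant projective resolution. On quotient singularities the reflexive sheaves $\Omega^{[1]}$ and $\Omega^{[n-1]}$ are Cohen--Macaulay and dual to each other. Hence the pull back $\Omega^{[n-1]}_{X'}\to R\rho_*\Omega^{n-1}_{\tilde X}$ is split by the dual of the pull back of $1$-forms. Proposition \pr{p23} now gives $H^2_Z(X,\Theta_X)=0$.

This group contains the obstructions to extending a locally trivial deformation of $X$ in agreement with a given extension over $U$. So $(Y_i)$ lifts to a system $(X_i)$ of locally trivial deformations of $X$, with $\cO(X_i)=\cO(Y_i)$.

\medskip\noindent{\em Step 2: $X$ is smooth.}
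Since $H^2(X,\cO)=0$, an ample line bundle lifts to all $X_i$. By Grothendieck's existence theorem, $(X_i)$ comes from a projective birational map $\cX\to\Spec B$. The closed set over which this map is not an isomorphism meets $Y$ at most in $0$, so it has dimension at most one. The fibers have dimension at most $n-2$. Thus the map is small, and it is an isomorphism over the regular scheme $\Spec B[1/t]$.

For $x\in Z$, local triviality gives $\hat\cO_{\cX,x}\cong\hat\cO_{X,x}[[t]]$. By excellence, this ring becomes regular after inverting $t$. Hence $X$ is smooth at $x$.

\medskip\noindent{\em Step 3: $\dim Z\geq c+2$.}
As $Y$ is singular, $Z$ has positive dimension. It contains a rational curve \cite{Kaw}, and we choose one of minimal degree. Since $K_X$ has degree zero on it, the maps $\PP^1\to X$ near its normalization form a family of dimension at least $n$. All these maps have their image in $Z$. By bend and break, the evaluation at two points has general fibers of dimension at most one. So $2\dim Z\geq n-1\geq2c+3$.

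\medskip\noindent{\em Step 4: The contradiction.}
Put $p=c+2$, and let $K_i$ be the relative de Rham complex of $X_i$ over $\C[t]/t^i$, cut off after degree $p$. The number $h=\dim\HH^{2p}(K_1)$ is positive. Indeed, the $p$-th power of an ample class has a non-zero integral over a $p$-dimensional subvariety of $Z$, and this integral factors through $\HH^{2p}(K_1)$.

The relative de Rham cohomology of $X_i$ surjects onto $H^*_{\rm dR}(X)$. By Lemma \pr{p24}, the map $\HH^j(K_i)\to\HH^j(K_1)$ is therefore surjective for $j=2p-1$ and $j=2p$. The exact sequences $0\to K_{i-1}\to K_i\to K_1\to0$ yield
\[
\dim\HH^{2p}(K_i)=i\,h.
\]

On the other hand, the sheaves of relative $a$-forms on the $X_i$ come from a vector bundle $\mathcal E^a$ on $\cX$. For $q>0$, the finite $B$-module $H^q(\cX,\mathcal E^a)$ is killed by a power of $t$, by Step 2. Modulo $t$ it embeds into the finite-dimensional space $H^q(X,\Omega^a)$. So it has finite length, and $\dim H^q(X_i,\mathcal E^a/t^i)$ is bounded independently of $i$. Only groups with $q\geq p$ contribute to $\HH^{2p}(K_i)$. Its dimension is therefore bounded, a contradiction.\eop

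\para{p46}
\textbf{Proof of (3):}
We use the notation of \pr{p35}. If $k>c$ and some $m_i$ is a single variable with exponent one, we eliminate this variable and decrease $k$. If $k=c$, then $\cR$ is polynomial and $Y$ is rigid by \pr{p34}. If a variable $y_l$ occurs, then scaling it fixes a divisor, and (2) applies. So we may assume that $k>c$, that all $m_i$ have total degree at least two, and that there is no $y_l$.

\medskip\noindent{\em Step 1: $\delta\neq0$.}
Suppose $\delta=0$. Let $L$ be the $\Q$-vector space spanned by the exponent vectors $u=(u_{ij})$ of the Laurent monomials of degree $0\in\Cl Y$. Since $\dim\cR=n+\operatorname{rank}\Cl Y$, we have $\dim L=n+k-c$. The exponent vectors $a_0,\dots,a_k$ of the $m_i$ lie in $L$. Choose a complement $L'$ of their span. Then $\dim L'=n-c-1\geq c+3$.

Put $h_i(u)=\min_j u_{ij}/a_{ij}$. Let $\Gamma_i\subseteq L'$ be the set where this minimum is attained twice, or at an index with $a_{ij}\geq2$. Either $\Gamma_i=L'$, or $\Gamma_i$ contains the rational points of the tropical hypersurface of a Laurent polynomial with at least two terms, on a torus of dimension $\dim L'$. We may choose its coefficients such that it vanishes at the identity. For $i=0,\dots,c+1$ we obtain at most $c+2$ such polynomials. Their common zero set has positive dimension, and so has its tropicalization. Hence there is a point
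\[
0\neq u\in\Gamma_0\cap\dots\cap\Gamma_{c+1}.
\]

The vector $u'=u-\sum_{i=0}^kh_i(u)a_i\in L$ is non-zero and has non-negative entries. Define a point $z$ by $z_{ij}=1$ if $u'_{ij}>0$, and $z_{ij}=0$ otherwise. All $m_i$ vanish at $z$, so $z\in\bar Y$. Moreover, $m_0,\dots,m_{c+1}$ vanish at $z$ to order at least two. The relation among them can be taken as one of the $k-c$ equations, so $\bar Y$ is singular at $z$.

However, a multiple of $u'$ is the exponent of a monomial in $A$ that vanishes at $0$ and not at $z$. So $z$ lies in the smooth variety $\bar U$, a contradiction.

\medskip\noindent{\em Step 2: The fixed point of $H$ persists.}
By \pr{p34} and \pr{p44}, we may assume that the system $(Y_i)$ is obtained by perturbing the equations of $\cR$ in degree $\delta$. Let $B_\pm$ be the $t$-adic limits of the parts of degree $\pm\delta$ of the deformed rings. These are finite $B$-modules without $t$-torsion, and their reductions $\cR_{\pm\delta}$ are reflexive of rank one. Hence the $B_\pm$ are reflexive of rank one, and they become invertible over the regular ring $B[1/t]$.

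Consider the ideal $J=B_+B_-\subseteq B$. Its zero set meets $Y$ at most in $0$, so it has dimension at most one. As $J[1/t]$ is invertible, this forces $J[1/t]=B[1/t]$. So $J$ contains a power of $t$.

Since $\delta\neq0$, the perturbed equations have no constant terms. Setting all variables equal to zero therefore defines a $\C[[t]]$-algebra homomorphism $B\to\C[[t]]$. It kills $J$ but no power of $t$, a contradiction.\eop

\section{Examples and a conjecture}

\para{p51}
{\em A two-dimensional torus is not enough.} Let $n\geq4$, $d=n-1$, and $g=z_1^d+\dots+z_d^d$. Put
\[
\cR=\C[z_1,\dots,z_d,e,y_1,y_2]\,/\,(e^2y_1y_2-g).
\]
Let $H=\C^*$ act with weights $1,d,-1,1-d$ on $z_i,e,y_1,y_2$, respectively, and let $Y=\Spec\cR^H$. Then $\dim Y=n$. Scaling $z,e,y_1,y_2$ induces a good action of a two-dimensional torus on $Y$.

The preimage $\bar U$ of $Y\setminus\{0\}$ is given by $y\neq0$ and $(z,e)\neq0$. It is smooth, $H$ acts freely on it, and its complement has codimension two. The elements $e$ and $y_1$ are prime, and inverting them gives a localized polynomial ring. So $\cR$ is factorial, and it is the Cox ring of the isolated singularity $Y$.

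The functions $e^2y_1y_2$ and $g$ have minimal exponents $1/2$ and $1$. By the Thom--Sebastiani formula their difference has minimal exponent $3/2>1$, so $\cR$ has rational singularities \cite{Sa1}, \cite{Sa2}. By Boutot's theorem, so has $Y$. The residue form on $\Spec\cR$ is $H$-invariant. Hence $Y$ is Gorenstein and log terminal.

Now introduce variables $x,x'$ of weights $1,d-1$, and consider the equivariant flat family
\[
xx'=g(z),\qquad xy_1-x'y_2=t,\qquad y\neq0,\quad(z,x,x')\neq0.
\]
Its fiber over $t=0$ is $\bar U$, via $x=ey_2$ and $x'=ey_1$. Dividing by $H$ gives a class $\kappa\in H^1(U,\Theta)=T^1_Y$. The function $e$ has the local extensions $x/y_2$ and $x'/y_1$, which differ by $t/(y_1y_2)$. The class of $1/(y_1y_2)$ in $H^1(\bar U,\cO)$ is not zero, because $y_1,y_2$ is a regular sequence in $\cR$. So $e$ does not extend to first order. By the proof of Lemma \pr{p31}, $\kappa\notin T^1(\cR)_0$.

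\para{p52}
The other hypotheses are tested by familiar examples.
\begin{itemize}
\item[(i)] The three-dimensional ordinary double point is toric and not rigid. So $n\geq4$ is needed in Corollary \pr{p34}(iii).
\item[(ii)] The cone over $\PP^1\times\PP^{n-2}$, embedded by $\cO(2,1)$, is toric and smoothable. For $n\geq4$ it is not $\Q$-Gorenstein. So this assumption cannot be dropped from \pr{p33} or \pr{p41}.
\item[(iii)] The quadric cone $x_0x_0'+\dots+x_{c+1}x_{c+1}'=0$ has complexity $c$ and dimension $2c+3$, and it is smoothable. For $c\geq1$ it is factorial, and its Cox ring is of arrangement type. So the bound $2c+4$ in Theorem \pr{p41}(1) and (3) is sharp for every $c\geq1$.
\end{itemize}

\para{p53}
\textbf{Conjecture:}
{\em An isolated log terminal singularity with a good torus action of complexity $c$ is not smoothable if its dimension is at least $2c+4$.}

\medskip
For $c=0$ this follows from \cite{Al1}, and for $c=1$ it is Theorem \pr{p41}(3). By Theorem \pr{p41}, a counterexample would have $c\geq2$, an infinite class group, no divisor fixed by a one-parameter subgroup, and a Cox ring that is not of arrangement type.

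\end{document}
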